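\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\borel}{\mathsf{BOREL}}
\newcommand{\baire}{\mathsf{BAIRE}}
\newcommand{\measure}{\mathsf{MEASURE}}
\newcommand{\fiid}{\mathsf{fiid}}
\newcommand{\pspace}{\mathsf{PSPACE}}
\newcommand{\type}{\mathtt{type}}
\newcommand{\pre}{\mathtt{pre}}
\newcommand{\post}{\mathtt{post}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fI}{\mathcal{I}}
\newcommand{\fP}{\mathcal{P}}

\title{Local Problems on Paths\\ from the Perspective of Finite Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Greb\'ik and Rozho\v{n} [arXiv:2103.14112]: for local problems with inputs on oriented paths, Borel, measurable, factor of iid and Baire measurable solvability coincide, and recognizing the solvable problems is $\pspace$-complete.

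The proof goes through a simpler criterion. A local problem generates a finite semigroup of binary relations. It is solvable in any of the four senses exactly when the relations in each subgroup of this semigroup have a loop in common.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{locally checkable problem (LCL)} asks for a labeling of a graph that obeys finitely many local rules. The rules may refer to input labels, as they do in list coloring. This paper is about LCLs with inputs on doubly infinite oriented paths.

\begin{definition}[LCLs on oriented paths]\label{def:lcl}
An LCL $\Pi$ consists of finite nonempty alphabets $\Sigma_{in}$, $\Sigma_{out}$, an integer $d\ge 1$, and a set $\fP\subseteq(\Sigma_{in}\times\Sigma_{out})^d$ of \emph{allowed windows}. A \emph{solution} for an input $\fI\in\Sigma_{in}^\Z$ is a sequence $f\in\Sigma_{out}^\Z$ such that the window $\big(\fI(i+j),f(i+j)\big)_{0\le j<d}$ is allowed for every $i\in\Z$.
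\end{definition}

Rules of radius $r$ correspond to $d=2r+1$, and problems without inputs to $|\Sigma_{in}|=1$. We ignore the trivial case $\fP=\emptyset$. In algorithmic statements, the alphabets are listed and $\fP$ is given by a list or by a truth table.

\paragraph{Distributed Algorithms}
Brandt et al.\ \cite{grids} showed that the distributed complexity of a problem without inputs on oriented cycles can be read off a finite automaton. Chang, Studen\'y and Suomela \cite{CSS} developed this point of view further. For problems with inputs, Balliu et al.\ \cite{balliu} proved that determining the complexity is decidable and $\pspace$-hard.

\paragraph{Descriptive Combinatorics and Factors of iid}
Here one has to solve $\Pi$ on uncountably many paths at once by a Borel function. This defines the class $\borel$. Tolerating failure on a null set or on a meager set gives the classes $\measure$ and $\baire$, and supplying the nodes with independent random bits gives $\fiid$ (see Section~\ref{sec:def}). Greb\'ik and Rozho\v{n} \cite{GR} proved that on oriented paths none of these relaxations helps. The analogous statement fails on $\Z^n$ for $n\ge2$, by work of Berlow, Bernshteyn, Lyons and Weilacher \cite{BBLW}. Problems without inputs on unoriented paths were recently classified by Cull \cite{Cull}.

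\subsection{Our Contribution}

We give a new, self-contained proof of the main theorem of \cite{GR}.

\begin{theorem}[Greb\'ik and Rozho\v{n}]\label{thm:main}
LCLs with inputs on oriented paths satisfy
\[
\borel=\measure=\fiid=\baire,
\]
and membership of a given LCL in this class is $\pspace$-complete.
\end{theorem}

Each finite input word has a \emph{type}, the relation that records which labels can appear at its two ends. Types form a finite semigroup. We show that each of the four classes consists of the problems with the following property:
\begin{center}
\emph{for every group $G$ of types there is a label $q$ such that $(q,q)\in g$ for all $g\in G$.}
\end{center}

The only earlier proof that we know is the one in \cite{GR}. It uses a different criterion, \emph{mixing}, which involves a partial equivalence relation on the labels, a coarser partition, and a partial order on its parts. The change of criterion shortens every step.
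\begin{itemize}
\item To build a Borel solution, \cite{GR} splits an infinite layered graph into reachability classes, orders them, factors the order by its automorphisms, selects a class, and glues a path together inside it. We cut the input into words whose types lie in one group, and write $q$ at every cut.
\item For the converse, \cite{GR} proves that certain information about the solution is determined both by the past and by the future, using martingale convergence for measure and a separate argument for category. We adjust one factor in a product of group elements. The same argument serves for measure and category.
\item Hardness is sketched in \cite{GR} by modifying the simulation of linear bounded automata from \cite{balliu}. Independently of the criterion, we replace this by adding one letter and two states to a finite automaton.
\end{itemize}

\paragraph{Sources of the Ideas}
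Types of words are used in \cite{balliu,GR}. From \cite{GR} we also keep three ideas: cutting at nodes that have the same view far to the left and right, treating separately the paths on which a node can be singled out, and testing a solution on a random concatenation of words. Writing one label at marked nodes and filling the gaps is the algorithm of \cite{grids}. Claim~\ref{cl:cover} is a Borel relative of the Ramsey factorization of infinite words that goes back to B\"uchi (see \cite{PP}); a related selection problem for bi-infinite words, with logical definability in place of measurability, is studied in \cite{FST}. Claim~\ref{cl:return} extends the standard proof that $2$-coloring is not in $\measure$ or $\baire$; see \cite[Section~3]{Wei} for the category version. Universality of automata is used in \cite{CSS} to prove hardness for problems without inputs.

\section{Warm-up: Problems without Inputs}\label{sec:warmup}

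This section and the next serve only as motivation. Suppose that there are no inputs and that consecutive labels must lie in a relation $M$. The types are the powers $M,M^2,\dots$. This sequence is eventually periodic, and its periodic part is a group that contains every other group of types. Our property thus says that some label $q$ has $(q,q)\in M^n$ for all large $n$. This is the condition of \cite{grids} for solvability in $O(\log^* n)$ rounds. It holds for $3$-coloring, where $M^n$ is the full relation for $n\ge2$. It fails for $2$-coloring, where the odd powers have no loop.

\section{Intuition for Problems with Inputs}\label{sec:intuition}

Suppose that every input has a solution. By Ramsey's theorem, a tail of any one-sided infinite input can be cut into words that all have the same type $e=e^2$. A nonempty idempotent relation on a finite set has a loop $(q,q)$, so we could write $q$ at the cuts and treat the words independently. However, such cuts cannot in general be found in a Borel way: for $2$-coloring, all the gaps would have to be even.

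What a Borel rule can achieve is to put all the types in one \emph{group}, and then a common loop is all that we need. Nothing weaker than a common loop will do. If the input is made of words with independent uniform types from a group, then two distant nodes have essentially no information about the type between them. When both choose $q$, they must be prepared for every element of the group.

\section{Definitions and Complexity Classes}\label{sec:def}

The classes below are those of \cite{GR}. An \emph{instance} $(X,T,\iota)$ consists of a standard Borel space $X$, a Borel automorphism $T$ of $X$ without periodic points, and a Borel map $\iota:X\to\Sigma_{in}$. A map $f:X\to\Sigma_{out}$ is \emph{correct at $x$} if $(f(T^nx))_{n\in\Z}$ is a solution for $(\iota(T^nx))_{n\in\Z}$.

\begin{definition}[Descriptive classes]
We have $\Pi\in\borel$ if every instance admits a Borel map that is correct at every point. We have $\Pi\in\measure$ if for every instance and every Borel probability measure on $X$, some Borel map is correct at almost every point. We have $\Pi\in\baire$ if for every instance and every Polish topology generating the Borel sets of $X$, some Borel map is correct at comeager many points.
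\end{definition}

One could instead ask only that the window at $x$ be allowed, for almost every or comeager many $x$. Our proof covers this reading too, since it applies the last two definitions only to a measure preserving homeomorphism, for which the readings agree.

\begin{definition}[Factors of iid]
We have $\Pi\in\fiid$ if there is a Borel map $\varphi:\Sigma_{in}^\Z\times(2^\N)^\Z\to\Sigma_{out}^\Z$ commuting with the shift such that, for every $\fI$, the sequence $\varphi(\fI,\xi)$ is almost surely a solution for $\fI$ when the strings $\xi(i)\in2^\N$ are independent and uniform.
\end{definition}

Clearly $\borel\subseteq\measure\cap\baire$. Also $\borel\subseteq\fiid$: solve $\Pi$ on the instance formed by the pairs $(\fI,\xi)$ with $\xi$ not periodic, with $T$ the shift and $\iota(\fI,\xi)=\fI(0)$, and output a fixed constant sequence on the other pairs.

We use two elementary facts about finite semigroups: every element has an idempotent power, and a nonempty finite semigroup with left and right cancellation is a group.

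\section{Proof of Theorem~\ref{thm:main}}

\subsection{Normal Form}

\begin{definition}[Normal form]
An LCL in \emph{normal form} is given by an output alphabet $Q$ and a relation $M_\sigma\subseteq Q^2$ for each $\sigma\in\Sigma_{in}$. Its solutions for $\fI$ are the sequences $f\in Q^\Z$ with $(f(i),f(i+1))\in M_{\fI(i)}$ for all $i$.
\end{definition}

This is a special case of Definition~\ref{def:lcl} with $d=2$. The usual recoding by windows shows that it loses no generality.

\begin{fact}\label{fact:normal}
From an LCL $\Pi$ one can compute in polynomial time an LCL $\Pi'$ in normal form such that each of the four classes contains $\Pi$ if and only if it contains $\Pi'$.
\end{fact}

\begin{proof}
Let $Q=\fP$. Put $(p,p')\in M_\sigma$ if the first input letter of $p$ is $\sigma$ and the last $d-1$ entries of $p$ are the first $d-1$ entries of $p'$. A solution of $\Pi$ gives a solution of $\Pi'$ if we label each node by the window that starts there. A solution of $\Pi'$ gives a solution of $\Pi$ if we keep the first output letter of each window. Both translations are local and commute with the shift.
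\end{proof}

From now on, $\Pi$ is in normal form.

\subsection{Types and Anchors}

Relations on $Q$ are multiplied from left to right: $(p,r)\in st$ if $(p,q)\in s$ and $(q,r)\in t$ for some $q$.

\begin{definition}[Type]
The \emph{type} of a nonempty input word $w=\sigma_1\dots\sigma_n$ is $\type(w)=M_{\sigma_1}\cdots M_{\sigma_n}$. We write $S$ for the finite semigroup of all types.
\end{definition}

Thus $(p,q)\in\type(w)$ means that the nodes carrying $w$, together with the next node, have a valid labeling that begins with $p$ and ends with $q$. A \emph{subgroup} of $S$ is a subset that is a group under this product. Its identity need not be the equality relation.

\begin{definition}[Anchor]
An \emph{anchor} of a subgroup $G$ of $S$ is a label $q\in Q$ such that $(q,q)\in g$ for all $g\in G$. The problem $\Pi$ is \emph{anchored} if every subgroup of $S$ has an anchor.
\end{definition}

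\subsection{Anchored implies $\borel$}

Fix an instance $(X,T,\iota)$. If $y=T^nx$ with $n\ge1$, we write $x<y$ and let $\type(x,y)$ be the type of the word $\iota(x)\,\iota(Tx)\dots\iota(T^{n-1}x)$. For $x<y<z$ we have $\type(x,z)=\type(x,y)\,\type(y,z)$.

\begin{claim}\label{cl:cover}
The space $X$ is covered by Borel sets $Y_0,Y_1,\dots$ with the following property. For each $j$ there is a set $G_j\subseteq S$, empty or a subgroup, such that $\type(x,y)\in G_j$ for all $x<y$ in $Y_j$.
\end{claim}

\begin{proof}
Consider the types that a node sees infinitely often to its left and to its right:
\begin{align*}
L(x)&=\{s\in S:\ \type(z,x)=s\text{ for infinitely many }z<x\},\\
R(x)&=\{s\in S:\ \type(x,z)=s\text{ for infinitely many }z>x\}.
\end{align*}
Since $S$ is finite, for $x<y$ we have
\begin{equation}\label{eq:transport}
L(y)=L(x)\,\type(x,y)\qquad\text{and}\qquad R(x)=\type(x,y)\,R(y).
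\end{equation}
For the same reason there is a least $k(x)\ge1$ such that $\type(T^{-n}x,x)\in L(x)$ and $\type(x,T^nx)\in R(x)$ for all $n\ge k(x)$.

Split $X$ into countably many Borel parts according to the value $(L,R,k)$ of the triple $(L(x),R(x),k(x))$. Intersect each part with the sets $U\setminus(T^{-1}U\cup\dots\cup T^{-k}U)$, where $U$ runs over a countable algebra of Borel sets that separates points. These sets cover $X$, because $x$ differs from $Tx,\dots,T^kx$. Enumerate all the intersections as $Y_0,Y_1,\dots$. On each $Y_j$ the triple $(L,R,k)$ is constant, and any two nodes of $Y_j$ on the same orbit are more than $k$ steps apart. Put
\[
G_j=\{g\in L\cap R:\ Lg=L\text{ and }gR=R\}.
\]
If $x<y$ are in $Y_j$, then $\type(x,y)\in L\cap R$ by the choice of $k$, and so $\type(x,y)\in G_j$ by \eqref{eq:transport}.

Let $g,h\in G_j$. Then $gh\in Lh=L$ and $gh\in gR=R$, while $Lgh=L$ and $ghR=R$. So $G_j$ is closed under products. Left multiplication by $g$ maps the finite set $R$ onto itself, hence is injective on $G_j\subseteq R$. Likewise, right multiplication by $g$ is injective on $G_j\subseteq L$. Both cancellation laws hold, so $G_j$ is empty or a group.
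\end{proof}

\begin{theorem}\label{thm:upper}
If $\Pi$ is anchored, then $\Pi\in\borel$.
\end{theorem}

\begin{proof}
Fix a linear order on $Q$. Given an orbit $O$, take the least $j$ for which $Y_j$ meets $O$.

Suppose first that $Y_j\cap O$ is unbounded in both directions. Then $G_j$ is nonempty, so it is a subgroup. Label the nodes of $Y_j\cap O$ by its least anchor $q$. Consecutive such nodes $x<y$ satisfy $(q,q)\in\type(x,y)$, so the gap between them has a valid labeling. Use the lexicographically least one.

Otherwise let $x_0$ be the first node of $Y_j\cap O$, or the last one if there is no first. Every type $s$ is a nonempty relation, because an idempotent power $e$ of $s$ forms a subgroup $\{e\}$, which has an anchor. So every finite interval of $O$ has a valid labeling, and by compactness the solutions on $O$ form a nonempty closed subset of $Q^O$. Use the solution that is lexicographically least when $O$ is listed as $x_0,Tx_0,T^{-1}x_0,T^2x_0,\dots$.

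All these choices are defined by quantifying over integers and finite labelings. In the second case this is because a labeling of finitely many nodes extends to a solution exactly when it extends to every finite interval containing them. Hence the resulting map is Borel.
\end{proof}

\subsection{$\measure$, $\fiid$ or $\baire$ implies anchored}

\begin{theorem}\label{thm:lower}
If $\Pi$ is in $\measure$, $\fiid$ or $\baire$, then $\Pi$ is anchored.
\end{theorem}

Let $G$ be a subgroup of $S$. For each $g\in G$ fix a nonempty word $w_g$ of type $g$, and let $m$ be the largest of their lengths. Consider the space
\[
\Omega=\big(G\times(2^\N)^m\big)^\Z,\qquad \omega=(g_n,\xi_n)_{n\in\Z},
\]
with the product topology, the product $\mu$ of the uniform measures, and the shift $(\theta\omega)_n=\omega_{n+1}$. The word \emph{small} means $\mu$-null in the cases of $\measure$ and $\fiid$, and meager in the case of $\baire$. Small sets are preserved by $\theta^{\pm1}$ and by countable unions. The theorem follows from the next two claims. The first one only records the label that a solution puts at the beginning of a word.

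\begin{claim}\label{cl:induce}
There is a Borel map $F:\Omega\to Q$ such that, outside a small set,
\begin{equation}\label{eq:step}
(F(\omega),F(\theta\omega))\in g_0.
\end{equation}
\end{claim}

\begin{proof}
Suppose that $\varphi$ witnesses $\Pi\in\fiid$. Write the words $w_{g_n}$ one after another along $\Z$, with $w_{g_0}$ starting at $0$, and attach the $i$-th string of $\xi_n$ to the $i$-th letter of $w_{g_n}$. Conditionally on $(g_n)_{n\in\Z}$, the input is fixed and the attached strings are independent and uniform. By Fubini's theorem, $\varphi$ almost surely returns a solution. Let $F(\omega)$ be the label that it returns at $0$. Since $\varphi$ commutes with the shift, $F(\theta\omega)$ is the label at $|w_{g_0}|$, which gives \eqref{eq:step}.

For the other two classes, let $\Omega'$ be the set of points of $\Omega$ that are not periodic. It is a conull dense $G_\delta$ set. Define an instance by
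\[
X=\{(\omega,i)\in\Omega'\times\N:\ 1\le i\le|w_{g_0}|\},\qquad
T(\omega,i)=\begin{cases}(\omega,i+1)&\text{if }i<|w_{g_0}|,\\(\theta\omega,1)&\text{if }i=|w_{g_0}|,\end{cases}
\]
with $\iota(\omega,i)$ the $i$-th letter of $w_{g_0}$. The space $X$ is Polish. The map $T$ is a homeomorphism without periodic points, and it preserves the product of $\mu$ and counting measure, which we normalize on $X$. Take a Borel map $f$ that is correct outside a null, respectively meager, subset of $X$. Put $F(\omega)=f(\omega,1)$ on $\Omega'$ and let $F$ be constant elsewhere. Then \eqref{eq:step} holds whenever $f$ is correct at $(\omega,1)$. This excludes only a small set, since $\Omega'\times\{1\}$ is open in $X$ and carries a positive multiple of $\mu$.
\end{proof}

As $Q$ is finite, there is a label $q$ for which $A=F^{-1}(q)$ is not small.

\begin{claim}\label{cl:return}
The label $q$ is an anchor of $G$.
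\end{claim}

\begin{proof}
Fix $g\in G$. For $n\ge1$ and a Borel set $C\subseteq\Omega$ that depends only on the coordinates in $(-n,n)$, put
\[
D=C\cap\theta^{-2n}C\cap\{\omega:\ g_0g_1\cdots g_{2n-1}=g\}.
\]
The first two conditions concern the disjoint intervals $(-n,n)$ and $(n,3n)$, so neither involves the coordinate $n$. Whatever the other coordinates are, exactly one value of $g_n$ satisfies the third condition, because $G$ is a group. Therefore $\mu(D)=\mu(C)^2/|G|$, and $D$ is nonempty and open if $C$ is.

We choose $C$ and $n$ so that $D'=D\cap A\cap\theta^{-2n}A$ is not small. Note that $D\setminus D'$ is covered by $C\setminus A$ and $\theta^{-2n}(C\setminus A)$. For category, the Baire property of $A$ gives a nonempty basic open set $C$ with $C\setminus A$ meager, and then $D'$ is comeager in $D$. For measure, take $C$ depending on finitely many coordinates with $\mu(A\triangle C)<\varepsilon$. If $\varepsilon$ is small enough, then
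\[
\mu(D')\ge\frac{(\mu(A)-\varepsilon)^2}{|G|}-2\varepsilon>0 .
\]

So there is $\omega\in D'$ such that \eqref{eq:step} holds at $\omega,\theta\omega,\dots,\theta^{2n-1}\omega$. Composing these relations gives
\[
(q,q)=(F(\omega),F(\theta^{2n}\omega))\in g_0g_1\cdots g_{2n-1}=g.\qedhere
\]
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower}, with the inclusions from Section~\ref{sec:def}, show that each of the four classes consists exactly of the anchored problems.

\subsection{Decidability}

We use two classical results. Nondeterministic polynomial space equals $\pspace$ \cite{Savitch}. Deciding whether a given nondeterministic finite automaton accepts every word over its alphabet is $\pspace$-complete \cite{MS,SM}.

\begin{claim}\label{cl:pspace}
Deciding whether $\Pi$ is anchored is in $\pspace$.
\end{claim}

\begin{proof}
A relation on $Q$ takes $|Q|^2$ bits. To test whether it lies in $S$, guess a word letter by letter and store only the current product. So membership in $S$ is in $\pspace$.

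For an idempotent $e\in S$, let $H_e$ be the set of those $g\in S$ for which $eg=ge=g$ and $gh=hg=e$ for some $h\in S$. This is the group of units of the monoid $eSe$ (the inverse of $g$ is $ehe$), and it contains every subgroup with identity $e$. Thus $\Pi$ is anchored if and only if for every idempotent $e\in S$ there is $q\in Q$ with $(q,q)\in g$ for all $g\in H_e$. Nested loops over $e,q,g,h$ check this in polynomial space.
\end{proof}

\begin{claim}\label{cl:hard}
Deciding whether $\Pi\in\borel$ is $\pspace$-hard, even for $\Pi$ in normal form.
\end{claim}

\begin{proof}
Take a nondeterministic finite automaton with alphabet $\Sigma$, transition relations $\delta_\sigma$, initial states $Q_{init}$ and accepting states $Q_{acc}$. Add a letter $\#$ and two states $\pre$, $\post$, and define $\Pi$ by
\begin{align*}
M_\sigma&=\delta_\sigma\cup\{(\pre,\pre),(\post,\post)\}\qquad(\sigma\in\Sigma),\\
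M_\#&=(Q_{acc}\cup\{\pre\})\times(Q_{init}\cup\{\post\}).
\end{align*}
We show that $\Pi\in\borel$ if and only if the automaton accepts every word.

Suppose that $\#$ occurs at positions $i<j$ with a word $w\in\Sigma^*$ between them. In a solution, the label at $i+1$ is not $\post$, since $\post$ would persist until $j$, where it is forbidden. So the labels at $i+1,\dots,j$ form an accepting run on $w$. If some word $w$ is rejected, then an input containing $\#w\#$ has no solution at all, and $\Pi\notin\borel$.

If every word is accepted, label each such interval $i+1,\dots,j$ by the lexicographically least accepting run. Give the label $\pre$ to the nodes that have no $\#$ strictly to their left. The remaining nodes come after a last $\#$, and we label them $\post$. This is a Borel solution on every instance.
\end{proof}

Together with Fact~\ref{fact:normal}, these two claims complete the proof of Theorem~\ref{thm:main}.

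\section{Open Problems}

Our argument does not address the following questions.
\begin{enumerate}
\item Is solvability in $O(1)$, or in $O(\log^*n)$, distributed rounds decidable in $\pspace$? This is raised in \cite{GR}, following \cite{balliu}.
\item Is there a similar criterion for unoriented paths with inputs? Reversing words then adds an involution to the semigroup, and \cite{Cull} shows that orientability matters already without inputs.
\end{enumerate}

\begin{thebibliography}{BBLW25}

\bibitem[BBC$^+$19]{balliu}
A.~Balliu, S.~Brandt, Y.-J.~Chang, D.~Olivetti, M.~Rabie, and J.~Suomela.
The distributed complexity of locally checkable problems on paths is decidable.
In \emph{PODC}, 2019. arXiv:1811.01672.

\bibitem[BBLW25]{BBLW}
K.~Berlow, A.~Bernshteyn, C.~Lyons, and F.~Weilacher.
Separating complexity classes of LCL problems on grids.
arXiv:2501.17445, 2025.

\bibitem[BHK$^+$17]{grids}
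S.~Brandt, J.~Hirvonen, J.~H.~Korhonen, T.~Lempi\"ainen, P.~R.~J.~\"Osterg{\aa}rd, C.~Purcell, J.~Rybicki, J.~Suomela, and P.~Uzna\'nski.
LCL problems on grids.
In \emph{PODC}, 2017.

\bibitem[CSS23]{CSS}
Y.-J.~Chang, J.~Studen\'y, and J.~Suomela.
Distributed graph problems through an automata-theoretic lens.
\emph{Theoretical Computer Science}, 951:113710, 2023.

\bibitem[Cul26]{Cull}
A.~Cull.
LCL problems on 2-regular Borel forests.
arXiv:2612.02785, 2026.

\bibitem[FST20]{FST}
G.~Fabia\'nski, M.~Skrzypczak, and S.~Toru\'nczyk.
Uniformisations of regular relations over bi-infinite words.
In \emph{LICS}, pages 384--396, 2020.

\bibitem[GR21]{GR}
J.~Greb\'ik and V.~Rozho\v{n}.
Classification of local problems on paths from the perspective of descriptive combinatorics.
arXiv:2103.14112, 2021.

\bibitem[MS72]{MS}
A.~R.~Meyer and L.~J.~Stockmeyer.
The equivalence problem for regular expressions with squaring requires exponential space.
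In \emph{13th Symposium on Switching and Automata Theory}, pages 125--129, 1972.

\bibitem[PP04]{PP}
D.~Perrin and J.-\'E.~Pin.
\emph{Infinite Words: Automata, Semigroups, Logic and Games}.
Elsevier, 2004.

\bibitem[Sav70]{Savitch}
W.~J.~Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem[SM73]{SM}
L.~J.~Stockmeyer and A.~R.~Meyer.
Word problems requiring exponential time.
In \emph{STOC}, pages 1--9, 1973.

\bibitem[Wei26]{Wei}
F.~Weilacher.
LCLs in the Borel hierarchy.
arXiv:2601.19046, 2026.

\end{thebibliography}

\end{document}
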